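\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\def\pr{P_r^{(2)}}
\def\ol{\tilde R_2}

\title{On-line size Ramsey number for monotone ordered paths\\ with two colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-2pc}
\begin{abstract}
In the on-line Ramsey game on an ordered set of vertices, Builder plays edges one at a time, and Painter colors each edge red or blue as it appears. The {\it monotone path} $\pr$ has $r$ vertices, each adjacent to the next in the order. Its {\it on-line size Ramsey number} $\ol(\pr)$ is the number of edges Builder needs to force a monochromatic copy. With $m=r-1$, binary search gives the upper bound $(1+o(1))m^2\lg m$, which is optimal when Builder must treat the vertices from left to right.

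We show that an unrestricted Builder can save almost the entire logarithm: $\ol(\pr)=O(m^2(\lg m)^\eps)$ for every $\eps>0$. A known strategy for Painter gives the lower bound $m^2/16$, so $\ol(\pr)=m^2(\lg m)^{o(1)}$. It follows that $N$ comparisons suffice to find a monotone subsequence with $\sqrt N/(\lg N)^{o(1)}$ terms in any list of $N$ distinct numbers.
\end{abstract}

\section{Introduction}

A path in a graph with linearly ordered vertices is {\it monotone} if it visits its vertices in increasing order. Let $\pr$ be the monotone path with $r$ vertices, and let $m=r-1$. The graph form of the Erd\H{o}s--Szekeres Theorem~\cite{ES} states that every $t$-coloring of the pairs from $m^t+1$ ordered vertices contains a monochromatic $\pr$, and that fewer vertices do not suffice. We ask how many of the pairs must be inspected to find such a path.

This is a question in on-line Ramsey theory, which originates with Beck~\cite{B} and with Kurek and Ruci\'nski~\cite{KR}. {\it Builder} chooses edges one by one, and {\it Painter} colors each before seeing the next. The {\it on-line size Ramsey number} $\tilde R_t(G)$ is the number of edges Builder needs to force a monochromatic $G$ when Painter has $t$ colors and the supply of vertices is unlimited.

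P\'erez-Gim\'enez, Pra{\l}at, and West~\cite{PPW} studied this parameter for monotone paths in graphs and uniform hypergraphs. For graphs they proved $m^{t-1}/(3\sqrt t)\le\tilde R_t(\pr)\le tm^{t+1}$. For two colors, Balogh, Clemen, Heath, and Lavrov~\cite{BCHL} proved $\lg(r!)\le\ol(\pr)\le m^2(\lfloor\lg m\rfloor+1)$, where $\lg$ denotes $\log_2$. Off-diagonal versions appear in~\cite{CHL}.

The upper bound comes from locating each new vertex by binary search. Fox, Pach, Sudakov, and Suk had earlier shown that one cannot do better when every edge played must end at the newest vertex, which is also the rightmost.

\begin{thm}[Fox, Pach, Sudakov, and Suk~\cite{FPSS}]\label{FPSSthm}
In the left-to-right game with two colors, the number of edges needed to force $\pr$ is $(1+o(1))m^2\lg m$.
\end{thm}

We prove that almost none of this logarithm is needed in the unrestricted game.

\begin{thm}\label{main}
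For every $\eps>0$ there is a constant $c$ such that for $m\ge2$,
\[
m^2/16\le\ol(\pr)\le c\,m^2(\lg m)^\eps .
\]
\end{thm}

Our contribution is the upper bound. The lower bound translates a strategy that Boyer, Nelsen, Nelsen, Pfender, Reiland, and Solava~\cite{BNNPRS} found for a game on points in the plane. The upper bound follows from a trade-off between vertices and edges.

\begin{thm}\label{trade}
For every positive integer $\theta$ there is a constant $c$ with the following property. If $g\ge1$ and $n\ge4$ are powers of $2$, then on a fixed set of $gn^2$ vertices Builder can force a monochromatic $P_n^{(2)}$ using at most
$c\,n^2\left(g(\lg\lg n)^2+g^{-\theta}\lg n\right)$
edges.
\end{thm}

As in Seidenberg's proof~\cite{Se} of the Erd\H{o}s--Szekeres Theorem, we label each vertex with the lengths of the longest red and blue paths ending there. Builder's progress is the area of the down-set generated by the labels. Our Builder locates new vertices by a recursive search that discards a fixed small fraction of them at every level, so the cost of searching is a geometric series. The area lost by discarding is recovered by returning to old vertices. Builder runs a less wasteful and more expensive version of the strategy on a few small sets, chosen so that a longer path found there raises the labels of many later vertices. The main work is to show that such sets exist whatever Painter does.

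Section~\ref{sec:box} reduces the theorems to a recurrence. Section~\ref{sec:strat} describes the strategy, and Sections~\ref{sec:count} and~\ref{sec:profit} analyze it. The last section treats monotone subsequences and states what remains open.

\section{On-line scenario: The two bounds}\label{sec:box}

All paths are monotone, and the {\it length} of a path is its number of vertices. The {\it label} of a vertex is the pair formed by its {\it red label} and its {\it blue label}, the lengths of the longest red and blue paths ending at it. Points of the plane are compared coordinatewise, $x(z)$ and $y(z)$ are the coordinates of $z$, and $[w,z]$ is the rectangle with lower left corner $w$ and upper right corner $z$. Builder may request an edge twice; it keeps its color.

\begin{defn}\label{box}
An $a\times b$ {\it box} is a routine for Builder that is fed vertices in increasing order and plays edges among them. At any time it may display a {\it red exit}, which ends a red path of $a$ fed vertices, and a {\it blue exit}, which ends a blue path of $b$ fed vertices. Exits may be changed or withdrawn. A vertex may be fed only if its edge from the red exit (if any) is known to be blue and its edge from the blue exit (if any) is known to be red. The box has {\it capacity} $g$ if at most $gab$ vertices can ever be fed.
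\end{defn}

Thus a box of capacity $g$ displays an exit after at most $gab$ vertices. Fix $n$. Let $\gamma(g)$ be the least number such that, for all powers of two $a,b\le n$, some $a\times b$ box of capacity $g$ plays at most $\gamma(g)ab$ edges.

We combine boxes as follows. A {\it unit} occupies a rectangle $[x_0,x_1]\times[y_0,y_1]$. It may display a red exit with label at least $(x_1,y_0)$ and a blue exit with label at least $(x_0,y_1)$. A new vertex is {\it admissible} for the unit if it satisfies the condition on exits in Definition~\ref{box}, has a red edge from a vertex with red label at least $x_0$ (unless $x_0=0$), and has a blue edge from a vertex with blue label at least $y_0$ (unless $y_0=0$).

The simplest unit is a {\it cell}. It feeds the admissible vertices delivered to it to a private box having the dimensions of the rectangle, and it displays the exits of that box. Each such vertex has label at least $(x_0+1,y_0+1)$. Once some vertex has label at least $(x_1,y_1)$, Builder may {\it close} the cell by making that vertex both exits permanently. No vertex is admissible for a closed cell.

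A {\it stack} consists of units $U_1,\dots,U_k$ with the same horizontal extent, placed consecutively from bottom to top. Its blue exit is that of $U_k$. Its red exit is that of the highest unit $U_j$ having one (set $j=1$ if there is none). Let $v$ be admissible for the stack, and say that $U_i$ {\it passes} $v$ if $U_i$ has a blue exit joined to $v$ in blue. Since $U_k$ does not pass $v$, binary search finds $i\ge j$ such that $U_i$ does not pass $v$, and either $i=j$ or $U_{i-1}$ passes $v$. This takes $\lceil\lg k\rceil$ tests and needs no monotonicity. Now $v$ is admissible for $U_i$, so a stack is a unit. A {\it row} is defined in the same way, with the colors and the coordinates interchanged.

The next lemma restates the binary search of~\cite{BCHL,FPSS}.

\begin{lem}\label{exact}
For powers of two $a$ and $b$, some $a\times b$ box of capacity $1$ plays at most $\lg\min\{a,b\}$ edges per vertex.
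\end{lem}
\begin{proof}
A $1\times b$ box can display its latest vertex as the red exit, so that its vertices form a blue path, and display the $b$th vertex as both exits. For $a\le b$, form a row of $a$ such cells.
\end{proof}

Sections~\ref{sec:strat}--\ref{sec:profit} prove the following recurrence.

\begin{lem}\label{rec}
For every $\theta$ there are powers of two $L_1,L_2\ge4$ and a constant $c$ such that, when $n$ is large and $g$ is a power of $2$ exceeding $L_1$ and $L_2$,
\[
\gamma(g)\le c\,g(\lg\lg n)^2+\max_{i=1,2}L_i^{-\theta}\gamma(g/L_i).
\]
\end{lem}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{trade}]
\mbox{}

\smallskip
{\bf Upper bound} {\it (Builder strategy):}
Let $L=\max\{L_1,L_2\}$. Lemma~\ref{exact} handles bounded $n$. For large $n$, we have
\[
\gamma(g)\le 2c\,g(\lg\lg n)^2+(L/g)^\theta\lg n,
\]
by Lemma~\ref{exact} when $g\le L$, and by Lemma~\ref{rec} and induction when $g>L$. Feeding vertices to an $n\times n$ box until an exit appears proves Theorem~\ref{trade}. For Theorem~\ref{main}, take $r\le n<2r$ and $\theta\ge2/\eps$, with $g$ within a factor $2$ of $(\lg n)^{1/\theta}$.

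\smallskip
{\bf Lower bound} {\it (Painter strategy, from~\cite{BNNPRS}):}
Let $k=\lceil m/4\rceil$. Painter assigns each newly used vertex a tier in $\{1,\dots,2k-1\}$, avoiding the tiers of the $k-1$ nearest used vertices on each side. An edge is blue if the tier decreases along it, and red otherwise. Blue paths have fewer than $r$ vertices. In a red path with $m$ edges, at least $m-2k+2$ edges stay within a tier, and each of these passes over at least $k-1$ used vertices. Hence at least $k(m-2k+2)\ge m^2/8$ vertices have been used, which takes at least $m^2/16$ edges.
\end{proof}

\section{On-line scenario: The strategy for Builder}\label{sec:strat}

We construct $a\times b$ boxes of capacity $g$ by induction on $ab$. The construction uses absolute constants $A$ and $C$, with $\xi=1/(16C)$, and large constants $1/\beta$, $M$, and $1/\mu$, which depend on $\theta$ and are chosen in that order. All are powers of $2$, and $n$ is large in terms of them. It also uses a {\it price} $\pi$, specified in Lemma~\ref{key}. Let $P$ be the least power of $2$ that is at least $(\lg n)^3$.

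If $\min\{a,b\}\le P^2$, then we use Lemma~\ref{exact}. Otherwise the box ignores the first of every $1/\mu$ vertices fed to it. Each other vertex starts a {\it step}, in which it is delivered to a cell whose box is given by induction. Labels are computed within the retained vertices. Let $\Gamma$ be the union of the rectangles $[(0,0),z]$ over all current labels $z$. The down-set $\Gamma$ only grows, and any cell contained in it can be closed.

\subsection*{Cells}

The lines $x=\xi a$ and $y=\xi b$ cut $[0,a]\times[0,b]$ into four {\it zones}, which we treat as a stack of two rows. The lower left and upper right zones are fixed stacks of rows of cells of size $(a/P)\times(b/P)$. We describe the lower right zone $[\xi a,a]\times[0,\xi b]$. Everything said about it applies also to the upper left zone, with the colors and the coordinates interchanged.

The {\it water line} is $\omega=\max\{y\colon (2\xi a,y)\in\Gamma\}$, or $0$ if there is no such point; it is updated only at the end of a step. The {\it slabs} are the maximal dyadic intervals $I\subseteq[0,\xi b]$ such that $|I|=P$ or $P<|I|\le{\rm dist}(I,\omega)$. This is a Whitney decomposition, so there are $O(\lg n)$ slabs. A slab with $|I|>P$ above the water line consists of heights between $\omega+|I|$ and $\omega+4|I|$.

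For each slab $I$, cut $[\xi a,a]\times I$ into cells of size $(a/P)\times(|I|/P)$, and group these into $2A/\beta$ horizontal {\it bands} of equal height. The cells of a band with a given horizontal extent form a stack, called a {\it post}. A band is a row of posts, and the zone is a stack of bands. When $\omega$ changes, the cells of former slabs are removed and cells for new slabs are created. New cells contained in $\Gamma$ are closed at once.

\subsection*{Monitors}

Let $I\subseteq[0,\xi b/2]$ be a slab above the water line, with $|I|>P$. Its {\it life} is the period of steps during which it remains such a slab. At the start of its life, divide $I$ into $A$ equal intervals. For such an interval $J=[y,y+2h]$, let $\alpha$ be the least multiple of $a/P$ such that $\alpha\ge\xi a$ and $\Gamma$ misses $(\alpha,\infty)\times(y,\infty)$.

For each $J$ and each power of two $\ell$ with $Ma/P\le\ell\le\xi a$, we create a {\it monitor}, which has the same life as $I$. Its own coordinates have origin $(\alpha+\ell,y+h)$, horizontal unit $\ell$, and vertical unit $h$. In these coordinates its {\it window} is $[0,8C]^2$, its {\it core} is $[0,1]^2$, and the bands in the core have height $\beta$. The window is cut into square {\it blocks} of side $1/M$.

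Every window lies in $[0,a]\times[0,b]$ and starts outside $\Gamma$. Throughout the life, the cells meeting it have height $O(h/P)$, so each block is a union of cells. At any step the cores are disjoint. Also, at any step each point lies in at most $C_0$ windows, where $C_0$ is absolute: its height above the water line determines $h$ up to a constant factor, and then its distance from $\alpha$ does the same for $\ell$.

The {\it marker} of a block in the core is the first vertex delivered to that block. A block is {\it empty} if it has received no vertex during the life, and it is {\it sparse} if the number it has received is less than $g/2$ times its (unscaled) area.

\begin{defn}
A {\it profitable move} for a monitor is a strategy for playing further edges among the vertices already retained with the following guarantee. However Painter answers, empty blocks of the window with some total area $S>0$ come to lie in $\Gamma$, and at most $\pi S$ edges are played.
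\end{defn}

\subsection*{A step}

A step with new vertex $v$ has four parts.

\begin{enumerate}
\item Deliver $v$ to a cell, as described below.
\item If $v$ is delivered to a core, join it to all markers of that core. If $v$ is itself a marker, join it to all vertices delivered to that core.
\item Repeat the following as long as possible. If a monitor has sparse blocks contained in $\Gamma$, then it closes all their cells and stops working; we say that it {\it succeeds}. Otherwise, if some working monitor has a profitable move, then it makes that move (and so will succeed).
\item Update $\omega$, the slabs, the cells, and the monitors.
\end{enumerate}

Delivery follows the rules for stacks and rows, with additional reasons for passing. The markers of a post are those of the working monitor whose core contains it, if any. In the search along a band, a post also passes $v$ if $v$ has a red edge from one of its markers that lies in the same band and in a block farther right. To test a band, we first test its blue exit. If that does not pass $v$, then we search along the band to find a post, and the band passes $v$ if $v$ has a blue edge from a marker of that post in a higher band.

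In each case the marker supplies the edge required for admissibility in the next unit, so the searches remain valid. Parts 1 and 2 cost $O((\lg\lg n)^2)$ edges per vertex in total, since a core has at most $M^2$ markers.

\begin{remark}\label{deliver}
A vertex $v$ delivered to the core of a working monitor has the following properties, the last two provided that no cell in its post or the preceding post is closed.
\begin{itemize}
\item[(a)] Its edges from earlier markers in higher bands are red.
\item[(b)] Its edges from earlier markers in the same band and in blocks farther right are blue.
\item[(c)] It has a red edge from the red exit of a cell in the preceding post, or from an earlier vertex in the same or a later post of its band.
\item[(d)] Unless its cell is lowest in its post, it has a blue edge from the blue exit of the cell below, or from an earlier vertex in its own cell.
\end{itemize}
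\end{remark}

\section{Counting vertices and edges}\label{sec:count}

Call a monitor {\it good} if, in its own coordinates, $(1,1)\in\Gamma$ at the end of its life, while neither $(C,0)$ nor $(0,C)$ is in $\Gamma$ before the last step of its life. A {\it clean strip} is a vertical strip within $[5/8,1]\times[0,1]$ in which no cell is closed during the life. We prove the following in Section~\ref{sec:profit}.

\begin{lem}\label{key}
Given $\theta$ and $\sigma>0$, the constants $L_1,L_2,\beta,M$ can be chosen so that, with
\[
\pi=\frac1{3C_0}\max_{i=1,2}L_i^{-\theta}\gamma(g/L_i),
\]
every good monitor having a clean strip of width $\sigma$ succeeds.
\end{lem}

We first show that good monitors are plentiful. Let $t^*$ be the first step at whose end $\Gamma$ contains $(2\xi a,\xi b/2)$ or $(\xi a/2,2\xi b)$. When $t^*$ exists, we may assume by symmetry that $\Gamma$ then contains the first point. Let $D=[\xi a,2\xi a]\times[0,\xi b/2]$, and write $|D|$ for its area.

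\begin{lem}\label{cover}
For suitable absolute $A$ and $C$, the following holds when $t^*$ exists. Either at least half of $D$ enters $\Gamma$ while lying in slabs of length $P$, or there are good monitors, belonging to distinct intervals $J$, with $\sum\ell h\ge|D|/200$.
\end{lem}
\begin{proof}
Assume the first alternative fails, so at least half of $D$ enters $\Gamma$ within slabs that have monitors. All their lives end by step $t^*$.

Fix $x\in[\xi a,2\xi a]$, and let $y$ be the height of $\Gamma$ at $x$. Truncate $y$ and $\omega$ at $\xi b/2$. The pair $(\omega,y)$ traces a monotone curve of length at most $\xi b$ from the origin, moving vertically during steps and horizontally at updates. Call a monitored slab $I$ {\it visited} if part of $\{x\}\times I$ enters $\Gamma$ during its life. The curve then has a point with $y\in I$ and $|I|\le y-\omega\le4|I|$. On the preceding arc of length $|I|/2$, we have $|I|/2\le y-\omega\le5|I|$ and ${\rm dist}(y,I)\le|I|$. Each point of the curve lies on boundedly many such arcs, so the visited slabs have total length $O(\xi b)$, with an absolute implied constant.

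Let $\ell_J$ be the length of the interval of those $x\in[\xi a,2\xi a]$ such that all of $\{x\}\times J$ enters $\Gamma$ during the life of $J$. For each $x$, at most two intervals $J$ in a visited slab enter only partly. Hence $\sum\ell_J|J|\ge|D|/4$ when $A$ is large. The terms with $\ell_J<8Ma/P$ contribute only $O(Mab\lg n/P)$. For each other $J$, select the monitor with $\ell_J/8<\ell\le\ell_J/4$. Its point $(1,1)$ enters $\Gamma$ during its life, and the selected monitors satisfy $\sum\ell h\ge|D|/100$.

Suppose that $(C,0)$ enters $\Gamma$ before the last step of the life. The rectangle $[0,C]\times[-1,0]$ then enters during the life and lies in $D$, since it is above the water line. For distinct $J$ these rectangles are disjoint, so such monitors have $\sum\ell h\le|D|/C$.

Suppose instead that $(0,C)$ enters before the last step. Now $[-1,0]\times[C/2,C]$ enters during the life and before step $t^*$. It therefore lies in $[\xi a,2\xi a]\times[0,2\xi b]$, which has area $4|D|$. For $C\ge8A$, its points enter at heights between $Ch/2$ and $2Ch$ above the water line, so each point lies in at most $9A$ such rectangles. These monitors have $\sum\ell h\le72A|D|/C$. Taking $C$ large completes the proof.
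\end{proof}

\begin{proof}[Proof of Lemma~\ref{rec}]
Call a cell {\it exceptional} if it is partly inside and partly outside $\Gamma$ when it is created or removed. Each creation or removal of a slab produces at most $2P$ exceptional cells, and each dyadic interval is a slab during at most two periods. Hence the exceptional cells have total area $O(ab\lg n/P)\le ab/\lg n$.

Call the other cells that receive vertices {\it regular}. A regular cell lies outside $\Gamma$ when created, and inside $\Gamma$ if it is removed. Thus regular cells do not overlap, and each is present whenever one of its points enters $\Gamma$. Define the {\it load} at a point of a regular cell to be the number of vertices delivered to that cell divided by its area. The load is $0$ elsewhere, and it never exceeds $g$.

\smallskip
{\bf Capacity.}
We claim that the load is always at most $3g/4$ on a set of area $\Omega(ab/M^2)$. Before step $t^*$, the load is $0$ on at least half of $[0,a]\times[0,b]$. Under the first alternative in Lemma~\ref{cover}, it is at most $1$ on half of $D$, since cells of height $1$ have capacity $1$.

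Under the second alternative, consider one of the good monitors. Any monitor that can close a cell in its core during its life belongs to an interval $J'$ of length $\Theta(h)$ within distance $O(h)$ of $J$. There are boundedly many such $J'$. For each of them, the windows of all its monitors with horizontal unit at most $\zeta\ell$ lie in one vertical strip of width $9C\zeta\ell$. Hence for suitable absolute $\zeta,\sigma>0$, either one of these nearby monitors with horizontal unit exceeding $\zeta\ell$ succeeds, or our monitor has a clean strip of width $\sigma$ and succeeds by Lemma~\ref{key}.

In either case a sparse block of area $\Omega(\ell h/M^2)$ is closed, and each block is counted for boundedly many $J$. The points of a closed block entered $\Gamma$ during the life of its monitor. Therefore each point lies in at most $C_0$ closed blocks, and the average load on such a block stays below $g/2$. The load is thus at most $3g/4$ on a third of each block, which proves the claim.

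It follows that the number of retained vertices is at most $(1-\Omega(M^{-2})+1/\lg n)\,gab$. When $\mu$ is small in terms of $M$, at most $gab$ vertices are fed.

\smallskip
{\bf Cost.}
Choose $E=O((\lg\lg n)^2)$ so that parts 1 and 2 of the steps, and also the boxes taken from Lemma~\ref{exact}, cost at most $\mu E$ edges per vertex. We prove by induction that a box fed $F$ vertices plays at most
\[
EF+C_0\pi(1+1/\lg n)^{\lg a}\,ab
\]
edges. Let $U$ be the area of the union of the empty blocks gained by profitable moves. These moves cost at most $C_0\pi U$. The blocks gained are closed and overlap no regular cell, so the cells receiving vertices have total area at most $(1+1/\lg n)ab-U$. These cells have width at most $a/2$ and receive at most $(1-\mu)F$ vertices. Hence the total cost is at most
\[
\mu EF+C_0\pi U+(1-\mu)EF+C_0\pi(1+1/\lg n)^{\lg a-1}\bigl((1+1/\lg n)ab-U\bigr),
\]
which gives the claimed bound. Since $F\le gab$, we obtain $\gamma(g)\le Eg+3C_0\pi$.
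\end{proof}

\section{Finding a profitable move}\label{sec:profit}

We now prove Lemma~\ref{key}. Suppose that a good monitor with a clean strip of width $\sigma$ does not succeed. No block is then sparse when it enters $\Gamma$, and no profitable move exists when part 3 of any step ends. We first deduce that the boundary of $\Gamma$ has no sharp convex corners. We then use this regularity to construct a profitable move.

We work in the coordinates of the monitor, for labels as well as points. Areas, numbers of vertices, and numbers of edges are measured in units of $\ell h$. A block is identified with its upper right corner, and $e=(1/M,1/M)$. The constants $K,s,\nu,\tau,\beta,M$ are chosen in that order. Since $M$ comes last, we omit rounding to multiples of $1/M$.

Let $T(z)$ be the step at which block $z$ comes to lie in $\Gamma$, with $T(z)=\infty$ if this does not happen during the life. Fix a linear order $\prec$ on the blocks that is consistent with both $T$ and the coordinatewise order. The vertices delivered to $z$ by step $T(z)$ are its {\it early} vertices.

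A vertex in $z$ has label at least $z-e$, so it arrives at step $T(z-e)$ or later. If $T(z)$ is finite, then $z$ has more than one early vertex, so its first vertex arrives before step $T(z)$, and $T(z-e)<T(z)$. In particular,
\begin{equation}\label{empty}
\text{block $z$ is empty at step $t$ if $T(z-2e)\ge t$.}
\end{equation}
Since the monitor is good, we also obtain $T(2C,1/4)=T(1/4,2C)=\infty$.

Let $u$ and $v$ lie in blocks $z_u$ and $z_v$ of the core, where $u$ precedes $v$ and one of them is a marker. If $v$ arrives by step $T(w)$, then
\begin{equation}\label{forced}
uv\text{ is red if }w\preceq(x(z_v),y(z_u))-2e,
\qquad
uv\text{ is blue if }w\preceq(x(z_u),y(z_v))-2e.
\end{equation}
Indeed, a blue edge $uv$ puts $(x(z_v),y(z_u))-e$ in $\Gamma$ at the step of $v$, so $(x(z_v),y(z_u))-2e$ entered at an earlier step. The other statement is symmetric.

Finally, a rectangle of blocks in $\Gamma$ with area $S$ has at least $gS/2$ early vertices. Given $X$, $Y$, and a power of two $L<g$ with $8XY<LS$, Builder can {\it probe} the rectangle by feeding these vertices to a new box of capacity $g/L$. Its dimensions are $X\ell$ and $Yh$, rounded up to powers of $2$. An exit must appear. Thus at cost at most $4XY\gamma(g/L)$, the probe finds a red path of length $X$ or a blue path of length $Y$ among the early vertices.

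\subsection*{Corners}

\begin{lem}\label{corner}
Let $L_1=256$, and let $K\ge300C_0L_1^\theta$ be an integer. Suppose that $T(z)<\infty$ and $p,q>0$, and that $z+(p,-Kq)$ and $z+(-Kp,q)$ have all coordinates at least $1/4$. Then one of these two points precedes $z$.
\end{lem}
\begin{proof}
Suppose not. At step $T(z)$, probe $[z-(p,q),z]$ with $X=5p$, $Y=5q$, and $L=L_1$. A red path yields a label at least $z+(4p,-q)$, and this point lies in the window. By~\eqref{empty}, the blocks between $z+(p,-Kq)+2e$ and this point are empty. Their area is at least $2p(K-2)q\ge Kpq$. The blue case is symmetric. The cost is at most $100pq\,\gamma(g/L_1)\le\pi Kpq$, so the move is profitable, a contradiction.
\end{proof}

A rectangle $[w,z]\subseteq[1/4,1]^2$ of width $p$ and height $q$ is {\it $B$-balanced} if $z$ precedes both $w+(Bp,0)$ and $w+(0,Bq)$. Let $\kappa=1+5K\lg(K+1)$.

\begin{lem}\label{modulus}
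Let $u$ lie in the upper right quarter of a $B$-balanced rectangle of width $p$ and height $q$. If $\delta\le1/(4B)$ and $\delta p,\delta q\ge2K/M$, then
\[
u\prec u+(\delta p,-\delta^\kappa q)
\qquad\text{and}\qquad
u\prec u+(-\delta^\kappa p,\delta q).
\]
\end{lem}
\begin{proof}
Suppose that $u'=u+(d,-d')\prec u$. Lemma~\ref{corner}, applied at $u'$, gives $u'+(d/K,-Kd')\prec u'$. Hence we may multiply $d$ by at least $1+1/(2K)$ (allowing for rounding) and $d'$ by $K+1$, and still have $u+(d,-d')\prec u$. Start from $(d,d')=(\delta p,\delta^\kappa q)$. Within $5K\lg(1/\delta)$ repetitions we reach $d\ge Bp$, while $d'\le\delta q\le q/2$. This contradicts balance. The second statement is symmetric.
\end{proof}

The square $[1/4,1]^2$ is $3C$-balanced. Thus for $u\in[5/8,1]^2$ and small $\delta$ (fixed before $M$),
\begin{equation}\label{holder}
u\prec u+(\delta,-\delta^\kappa)\qquad\text{and}\qquad u\prec u+(-\delta^\kappa,\delta).
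\end{equation}

Let $\Omega$ be a small square centered at height $3/4$ in the middle of the clean strip, and let $t^\circ$ be the step at which its upper right corner enters $\Gamma$. We will find a profitable move at step $t^\circ$, so from now on we consider only vertices delivered by that step. By~\eqref{empty} and~\eqref{holder}, we can fix the side of $\Omega$, in terms of $\sigma$ and $\kappa$, so that all such vertices directly to the right of $\Omega$ or directly above it lie well inside the clean strip.

\subsection*{Carrying an improvement forward}

A region has {\it red credit} $G$ if every vertex delivered to it has a red edge from an earlier vertex whose red label is at least $x_0+G$, where $x_0$ is the left side of its cell. {\it Blue credit} is defined symmetrically. A line has a credit if the blocks along it do. Initially every region has credit $0$ in both colors.

\begin{lem}\label{carry}
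Let $z$ and $z'=z+(d,-d')$ lie in $\Omega$, with $d,d'>0$ and $z\prec z'$. If the marker of $z$ has red label at least $x(z)+G$, then the region to the right of $z'$, between the heights of $z'$ and $z$, has red credit $G-d$. The same holds with the colors and the coordinates interchanged. In both statements, the region and the credit may have to be reduced by $O(\beta)$.
\end{lem}
\begin{proof}
Let $u$ be the marker of $z$. Every vertex in a block at least $z'+e$ arrives after $u$.

\smallskip
{\bf Red.}
Take a band strictly between the two heights, and consider its posts to the right of $z'$. Vertices in the first of these posts have red edges from $u$, by Remark~\ref{deliver}(a). For the other posts, apply Remark~\ref{deliver}(c) and induction on the time of arrival. The red exit of a cell ends a red path in that cell whose length is the width of the cell, so no credit is lost.

\smallskip
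{\bf Blue.}
Now $z'=z+(-d',d)$, and the region lies above $z'$. By Remark~\ref{deliver}(d), a post has any blue credit that its lowest cell has. Let $v_0$ lie in such a lowest cell, in block $w$, and let $w^+=w+(1/M,0)$. If the marker of $w^+$ precedes $v_0$, then call it $v_1$; by Remark~\ref{deliver}(b), $v_1v_0$ is blue. Otherwise let $v_1=v_0$. In both cases $v_1$ arrives between steps $T(w-e)$ and $T(w^+)$.

Put $\delta=\beta^{3\kappa}$. By~\eqref{forced} and~\eqref{holder}, $v_1$ has a blue edge from every earlier marker whose block is at least $\delta$ to the right of $w$. In the first band above $z'$ we use $u$, obtaining credit $G-d-O(\beta)$. In each later band we use the marker of $w+(\delta,-\beta^2)$, which lies in the previous band. It precedes $v_1$, since its block precedes $w-e$ by~\eqref{holder}. Thus each band reduces the credit and the right boundary by $O(\beta^2)$, and there are at most $1/\beta$ bands.
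\end{proof}

The other lengths used below are bounded away from $0$ independently of $\beta$, and the number of applications of Lemma~\ref{carry} is bounded independently of $\beta$. We therefore suppress the errors $O(\beta)$.

\begin{lem}\label{tiles}
For every $\nu$, the interior of $\Omega$ contains $\nu^2$ congruent rectangles, called {\em tiles}, that form a product of $\nu$ disjoint horizontal intervals and $\nu$ disjoint vertical intervals. Each tile lies in the upper right quarter of a $4$-balanced rectangle with at most $8$ times its width and height. The tiles can be taken arbitrarily small.
\end{lem}
\begin{proof}
Let $\tau$ be small. For $z\in\Omega$, let $\lambda(z)$ be the largest $\lambda$ such that $z+(\lambda,-\tau)\prec z$. By~\eqref{holder}, $\tau^\kappa\le\lambda(z)\le\tau^{1/\kappa}$. Starting from any $z_0$ in the middle half of $\Omega$, let $z_{i+1}=z_i+(\lambda(z_i),-\tau)$. Take the least $i$ with $\lambda(z_{i+1})\le2\lambda(z_i)$; we have $i=O(\lg(1/\tau))$.

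Consider the rectangle of width $\lambda(z_i)$ and height $\tau$ with upper right corner $z_{i+1}$. It is $4$-balanced, since $z_{i+1}$ precedes both $z_i$ and $z_{i+1}+(3\lambda(z_i),-\tau)$. Let $p$ be the power of $2$ with $\lambda(z_i)/8<p\le\lambda(z_i)/4$. The upper right quarter contains a rectangle of the grid with mesh $p\times(\tau/4)$. This grid rectangle is within $O(p)$ of $z_0$ horizontally and $O(\tau\lg(1/\tau))$ vertically.

There are $O(\lg(1/\tau))$ possible values of $p$. For one of them, the grid rectangles obtained in this way have density at least a constant times $\lg^{-2}(1/\tau)$ in $\Omega$. Both dimensions of the grid are at least a constant times $\tau^{-1/\kappa}$. By the K\H{o}v\'ari--S\'os--Tur\'an Theorem~\cite{KST}, a $K_{\nu,\nu}$-free bipartite graph whose parts have size at least $N$ has density $O(N^{-1/\nu})$. Hence the tiles exist when $\tau$ is small.
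\end{proof}

\subsection*{Crossings}

Rescale again, so that tiles are unit squares; credits, areas, and costs are rescaled accordingly. By Lemma~\ref{modulus}, \eqref{holder} holds at the points of a tile with $2\kappa$ in place of $\kappa$. Let $s$ be small, and set
\[
N=\lceil\lg^2(1/s)\rceil,\qquad \Lambda=32KN^2,\qquad \eta=(8N)^{-\kappa}.
\]
Let $L_2$ be the least power of $2$ exceeding $32\Lambda^2/\eta^2$. Note that $\Lambda$ and $L_2$ are bounded by powers of $\lg(1/s)$. Exponents written $O(1)$ depend only on $K$.

The next lemma says that when a red line crosses a blue line, one of them can be moved sideways and given more credit.

\begin{lem}\label{cross}
View a tile as $[0,1]^2$, and let $x,y\in[1/2,3/4]$. Suppose that within the tile the horizontal line at $y$ has red credit $G$, and the vertical line at $x$ has blue credit $G'$. There exist $p,q\in[s^{O(1)},s]$ such that, at cost at most $4\Lambda^2pq\,\gamma(g/L_2)$, Builder obtains one of the following for some $d\in[s^{O(1)},s]$.
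\begin{itemize}
\item[] {\rm Red wins:} To the right of the tile, the line at $y-d$ has red credit $G+\Lambda p/4$, and the lines between $y-d$ and $y$ have red credit $G-\Lambda p/2$.
\item[] {\rm Blue wins:} Above the tile, the line at $x-d$ has blue credit $G'+\Lambda q/4$, and the lines between $x-d$ and $x$ have blue credit $G'-\Lambda q/2$.
\end{itemize}
\end{lem}
\begin{proof}
We find a balanced rectangle that both credits reach with little loss, and then we probe it.

\smallskip
{\bf Reaching a rectangle.}
By symmetry, assume $(x,y-s)\prec(x-s,y)$. Let $X=s$, and let $Y$ be least such that $(x,y-Y)\prec(x-X,y)$. By~\eqref{holder}, $s^{O(1)}\le Y\le s$. Let $w=(x,y)-(X,Y)/(4K)$. By Lemma~\ref{corner}, $w$ follows $(x,y-Y/2)$ or $(x-X/2,y)$. Hence it follows both $(x-X,y)$ and $(x,y-Y)$. With $(p_0,q_0)=(X,Y)/(8KN)$, Lemma~\ref{carry} shows that
\begin{equation}\label{inv}
[w,(x,y)]\text{ has red credit }G-8KNp_0\text{ and blue credit }G'-8KNq_0.
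\end{equation}

Let $z=w+(p_0,q_0)$. If $(x(w),y)\prec z$, then replace $w$ with $z$ and halve $p_0$. Otherwise, if $(x,y(w))\prec z$, then replace $w$ with $z$ and halve $q_0$. By Lemma~\ref{carry}, either change preserves~\eqref{inv}. Repeat this as long as possible.

During the first $N$ rounds, $z\le(x,y)-(X,Y)/(8K)$. Hence by~\eqref{holder}, a length can be halved only while it is at least $s^{O(1)}$. The process therefore stops after $O(\lg(1/s))<N$ rounds. At that point $p_0,q_0\ge s^{O(1)}$, and $z$ precedes both $(x(w),y)$ and $(x,y(w))$.

\smallskip
{\bf Balancing it.}
We claim that $[w,(x,y)]$ contains a $2N$-balanced rectangle $R$ of width $p\ge p_0/(2N)$ and height $q\ge q_0/(2N)$. If $z$ precedes both $w+(2p_0,q_0/2)$ and $w+(p_0/2,2q_0)$, then the upper right quarter of $[w,z]$ suffices.

Otherwise, by symmetry, $w+(2p_0,q_0/2)\prec z$. Put $q=q_0/(2N)$. For $0\le i\le N$, let $\lambda_i$ be largest such that $w+(\lambda_i,iq)\prec z$. We have
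\[
2p_0\le\lambda_N\le\dots\le\lambda_0<x-x(w)\le s.
\]
Since $2^Np_0>s$, some $i$ satisfies $\lambda_{i-1}\le2\lambda_i$. Let $w'=w+(\lambda_i/2,(i-1)q)$ and $R=[w',w+(\lambda_i,iq)]$. The upper right corner of $R$ precedes $z$. Also $z\prec w'+(2\lambda_i,0)$ and $z\le w'+(0,2Nq)$. This proves the claim.

By~\eqref{inv}, $R$ has red credit $G-\Lambda p/2$ and blue credit $G'-\Lambda q/2$.

\smallskip
{\bf Probing it.}
Let $u$ be the center of the upper right quarter of $R$. Probe the rectangle $[u-(\eta p,\eta q)/2,u]$, using $L_2$, for a red path of length $\Lambda p$ or a blue path of length $\Lambda q$. The cost is as stated. By symmetry, suppose that a red path is found, ending at $v$.

Let $f=(p/(8N),-\eta q)$ and $u_1=u+f+e$. Lemma~\ref{modulus} gives $u\prec u+f$ and $u_1\prec u_1+f$. Since $v$ is early, it precedes the marker $v'$ of $u_1$. The block of $v$ is higher than $u_1$ by at least $\eta q/3$, so $vv'$ is red by~\eqref{forced} and~\eqref{holder}. Hence the red label of $v'$ is at least
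\[
x(u)-\eta p/2+(G-\Lambda p/2)+\Lambda p.
\]
Lemma~\ref{carry}, applied to $u_1$ and $u_1+f$, now gives red credit $G+\Lambda p/4$ to a strip of height $\eta q$ extending to the right. Let $y-d$ be the height of its middle line. The lines between $y-d$ and $y$ have the credit in~\eqref{inv}, which came from Lemma~\ref{carry} and so also extends to the right.
\end{proof}

A single crossing does not pay for its probe. A line that wins many crossings does, because the credit gained in each win is spread over all the distance moved in later wins.

\begin{proof}[Proof of Lemma~\ref{key}]
Place a red {\it wire} in each row of tiles and a blue wire in each column of tiles. A wire is a line with a recorded credit. It starts at position $3/4$ with credit $0$. When red wire $i$ and blue wire $j$ {\it meet}, Builder applies Lemma~\ref{cross} in their common tile. The winner takes its new position and credit, and the loser is unchanged. This is valid if each wire meets its opponents in increasing order and moves at most $1/4$ in total.

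\smallskip
{\bf One wire.}
Consider a red wire; blue wires are symmetric. Its {\it expense} is $\sum pq$, and its {\it yield} is $\sum d\cdot\max\{G-\Lambda p/2,0\}$. Both sums are over its wins, with $G$ denoting the credit before the win. If its current credit is $G$, then its expense is at most $s\sum p\le sG$. We {\it retire} the wire once $G>0$ and its yield is at least $G\sqrt s/3$. The yield of a retired wire is thus at least $1/(3\sqrt s)$ times its expense.

While the wire has moved at most $1/4$, it has at most $W$ wins, where $W=s^{-O(1)}$ is an integer. After its first win, its credit lies between $s^{O(1)}$ and $W$. Split the later wins into consecutive runs, each moving the wire between $\sqrt s$ and $2\sqrt s$. Suppose that a run starts with credit $G$ and ends with credit less than $5G/4$. Every win in it has $\Lambda p<G$, so the run yields at least $G\sqrt s/2$, and the wire retires. Hence there are only $O(\lg(1/s))$ runs, and the wire moves only $O(\sqrt s\lg(1/s))<1/4$.

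\smallskip
{\bf The schedule.}
Keep $2W+1$ wires of each color active, activating wires in increasing order as others retire. Always let the lexicographically first pair of active wires that have not yet met meet next. Such a pair exists, since otherwise the active wires would have at least $(2W+1)^2$ wins, more than $W$ each on average. Under this rule each wire meets its opponents in increasing order.

Stop when $\nu/2$ wires have retired. Each retired wire has expense at least $s^{O(1)}$, and the active wires have total expense at most $2(2W+1)W$. For $\nu$ large in terms of $s$, the retired wires therefore account for at least half of the total expense $Z$. In one color, say red, the total yield is at least $Z/(12\sqrt s)$.

\smallskip
{\bf The profit.}
In each row of blocks meeting $\Omega$, let $z$ be the last block that lay in $\Gamma$ before the move. It is to the right of all the tiles. If the row has received red credit $G$, then the marker of $z$ now has label at least $z-e+(G,0)$. This point lies in the window when the tiles are small.

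Thus, apart from a shift by one block, each row of $\Gamma$ is lengthened by its credit. The shift costs area $O(1/M)$. By~\eqref{empty}, the nonempty blocks outside the old $\Gamma$ also have area $O(1/M)$. Hence for small $\beta$ and large $M$, the move brings empty blocks of total area $S\ge Z/(20\sqrt s)$ into $\Gamma$. Its cost is at most
\[
4\Lambda^2Z\,\gamma(g/L_2)\le80\Lambda^2\sqrt s\,\gamma(g/L_2)\,S.
\]
Since $\Lambda$ and $L_2$ are bounded by powers of $\lg(1/s)$, we can choose $s$ so that $80\Lambda^2\sqrt s\le L_2^{-\theta}/(3C_0)$. The move is then profitable, a contradiction.
\end{proof}

\section{Monotone Subsequences}

A list of distinct real numbers defines a Painter, who colors a pair red when it increases and blue when it decreases. Playing an edge is then making a comparison, a connection noted in~\cite{CHL}. Fredman~\cite{F} showed that finding a longest increasing subsequence in a list of $N$ numbers requires $(1-o(1))N\lg N$ comparisons. A monotone subsequence almost as long as the Erd\H{o}s--Szekeres Theorem guarantees is much cheaper to find.

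\begin{cor}
For $\eps>0$ and sufficiently large $N$, at most $N$ comparisons suffice to find a monotone subsequence with at least $\sqrt N/(\lg N)^\eps$ terms in any list of $N$ distinct real numbers.
\end{cor}
\begin{proof}
Apply Theorem~\ref{trade} with $\theta\ge1/\eps$, letting $n$ and $g$ be the least powers of $2$ that are at least $\sqrt N/(\lg N)^\eps$ and $(\lg N)^\eps$, respectively. The numbers of vertices and edges used are both $o(N)$.
\end{proof}

The corollary counts only comparisons; we have not bounded the other computation Builder performs.

We do not know whether $\ol(\pr)=O(m^2)$. Our constants grow rapidly with $\theta$, and the proof leaves a factor $(\lg m)^{o(1)}$. The argument is also confined to graphs and to two colors. Lemma~\ref{cross} uses the fact that a red line and a blue line in the plane must cross. With $t\ge3$ colors, lines in the $t$ coordinate directions generally have no common point, and we leave open how much of the logarithm in the bound $\tilde R_t(\pr)=O(m^t\lg m)$ of~\cite{FPSS} is needed.

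\end{document}
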